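\documentclass[10pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathpazo}
\usepackage{titlesec}
\titleformat{\section}{\Large\sc}{\thesection.}{1em}{}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\sc A Short Proof of the Classification of \\
Equipopular Separable Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Albert, Homberger, and Pantone proved that two separable patterns are
  equipopular in the separable permutations exactly when their decomposition
  trees have the same multiset of down degrees. The equipopularity classes of
  length $n$ thus correspond to the partitions of $n-1$. We give a short,
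  elementary proof in which both implications come from one recurrence.
\end{abstract}

\section{Introduction}

An \emph{occurrence} of a pattern $\sigma$ in a permutation $\pi$ is a
subsequence of $\pi$ whose entries have the same relative order as those of
$\sigma$. The \emph{direct sum} $\alpha \oplus \beta$ of two permutations is
formed by placing the plot of $\beta$ above and to the right of the plot of
$\alpha$. Placing it below and to the right gives the \emph{skew sum}
$\alpha \ominus \beta$. For example, $21 \oplus 12 = 2134$ and
$21 \ominus 12 = 4312$. The permutations that can be built from $1$ with these
two operations are called \emph{separable}. We count the empty permutation as
separable too, but a pattern is nonempty unless we say otherwise. Every pattern
occurring in a separable permutation is separable.

\begin{definition}
Let $\mathcal{S}_n$ be the set of separable permutations of length $n$, and let
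$\nu_\sigma(\mathcal{S}_n)$ be the total number of occurrences of $\sigma$ in
its members. Patterns $\sigma$ and $\tau$ are \emph{equipopular} if
$\nu_\sigma(\mathcal{S}_n) = \nu_\tau(\mathcal{S}_n)$ for all $n$.
\end{definition}

The same notion was first studied for smaller classes. B\'ona~\cite{bona} found
equipopular patterns among the $132$-avoiding permutations.
Rudolph~\cite{rudolph} gave a sufficient condition for equipopularity in that
class, and Chua and Sankar~\cite{chua} used generating functions to show that it
is also necessary.

Albert, Homberger, and Pantone~\cite{ahp} then settled the separable case. Their
proof uses bijections on marked trees to reduce each pattern to a ``wedge''
pattern, and factors the generating function of a wedge into those of monotone
patterns. To tell the factors apart, it solves for a bivariate algebraic series,
identifies its coefficients with Gegenbauer polynomials by two computer algebra
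verifications, and appeals to orthogonality.

This paper gives a new proof of their theorem. We keep from~\cite{ahp} the
signature, the plan of factoring a generating function and then recognizing the
factors, and the device of cutting a marked permutation at its first marked
component, which is applied there to patterns $12\cdots m \oplus \pi$. In
Section~\ref{sec:equi} we apply that cut to an arbitrary pattern. The result is
a quadratic recurrence which factors every popularity generating function at
once, so no tree bijections or wedges are needed. In Section~\ref{sec:nonequi}
the same recurrence, together with the intermediate value theorem, tells the
factors apart. The proof uses no closed forms, special functions, or machine
computation, and it does not depend on any cited result.

\section{The Separable Permutations}

A nonempty permutation is \emph{sum decomposable} if it is a direct sum of two
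nonempty permutations, and \emph{sum indecomposable} otherwise. Cutting at every
possible place writes a permutation uniquely as a direct sum of sum
indecomposable permutations, its \emph{sum components}. The same terms are used
for skew sums. A sum decomposable permutation has its first entry below its
last, and a skew decomposable one has its first entry above its last. Hence a
separable permutation of length at least two is decomposable in exactly one of
the two senses.

The \emph{decomposition tree} of $1$ is a single leaf. The decomposition tree of
a longer separable permutation consists of a root joined to the trees of its
components, taken in the sense in which it is decomposable. The leaves
correspond to the entries of the permutation.

\begin{definition}
The \emph{signature} of a separable pattern is the multiset of the numbers
$d(v)-1$, where $v$ runs over the internal nodes of its decomposition tree and
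$d(v)$ is the number of children of $v$.
\end{definition}

For instance, $21354 = (1 \ominus 1) \oplus 1 \oplus (1 \ominus 1)$ has
signature $\{2,1,1\}$.

\begin{lemma}\label{lem:signatures}
The signatures of the separable patterns of length $n$ are exactly the
partitions of $n-1$.
\end{lemma}

\begin{proof}
Counting the edges of a tree with $n$ leaves gives $\sum_v (d(v)-1) = n-1$.
Conversely, $1$ has empty signature, and a part $m$ can be added to the
signature of any $\sigma$. Using $m$ copies of $1$, take
$\sigma \oplus 1 \oplus \dots \oplus 1$ if $\sigma$ is sum indecomposable, and
$\sigma \ominus 1 \ominus \dots \ominus 1$ otherwise.
\end{proof}

\section{Equipopular Patterns}
\label{sec:equi}

In this section we express the popularity of a pattern in terms of its
signature. All series are formal power series in $t$ over $\mathbb{Q}$. Put
\[
  S = \sum_{n \geq 0} |\mathcal{S}_n|\, t^n = 1 + t + \cdots
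  \qquad \text{and} \qquad
  X = S^2 - 1 = 2t + \cdots .
\]
We need nothing about $S$ beyond the two terms shown.

\subsection{Cutting a Marked Permutation}

Let $\sigma$ be a separable pattern. A \emph{$\sigma$-marked permutation} is a
separable permutation with one occurrence of $\sigma$ marked. These are counted
by length by
\[
  P_\sigma = \sum_{n \geq 0} \nu_\sigma(\mathcal{S}_n)\, t^n
           = t^{|\sigma|} + \cdots ,
\]
so $\sigma$ and $\tau$ are equipopular exactly when $P_\sigma = P_\tau$. Let
$A_\sigma$ count the $\sigma$-marked permutations that are sum indecomposable,
and let $B_\sigma$ count those that are skew indecomposable.

\begin{lemma}\label{lem:cut}
For every separable pattern $\sigma$,
\begin{equation}\label{eq:cut}
  P_\sigma = S^2 A_\sigma + S \sum_{\sigma = \alpha \oplus \beta} A_\alpha P_\beta ,
\end{equation}
where $\alpha$ and $\beta$ are nonempty. Moreover,
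\begin{equation}\label{eq:A}
  S^2 A_\sigma =
  \begin{cases}
    P_\sigma   & \text{if $\sigma$ is sum indecomposable,} \\
    X P_\sigma & \text{if $\sigma$ is sum decomposable.}
  \end{cases}
\end{equation}
Both statements also hold for skew sums, with $B$ in place of $A$.
\end{lemma}

\begin{proof}
Write a $\sigma$-marked permutation as $\pi' \oplus \gamma \oplus \pi''$, where
$\gamma$ is the first sum component containing a mark, and $\pi'$ and $\pi''$
may be empty. The marks in $\gamma$ form a pattern $\alpha$ and those in $\pi''$
form a possibly empty pattern $\beta$, with $\sigma = \alpha \oplus \beta$. Given
$\alpha$ and $\beta$, the three pieces can be chosen independently. The unmarked
piece $\pi'$ is counted by $S$, and $\gamma$ is counted by $A_\alpha$. The piece
$\pi''$ is counted by $S$ if $\beta$ is empty and by $P_\beta$ otherwise. This
proves~\eqref{eq:cut}, and the same argument proves its skew version.

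If $\sigma$ is sum indecomposable, the sum in~\eqref{eq:cut} is empty, so
$S^2 A_\sigma = P_\sigma$. If $\sigma$ is sum decomposable, then it is skew
indecomposable, so the skew version of~\eqref{eq:cut} gives
$S^2 B_\sigma = P_\sigma$. In this case every $\sigma$-marked permutation has
length at least two, and so is indecomposable in exactly one sense. Thus
$A_\sigma + B_\sigma = P_\sigma$, and $S^2 A_\sigma = (S^2-1) P_\sigma$. The skew
version of~\eqref{eq:A} follows by exchanging the two operations.
\end{proof}

\subsection{The Product Formula}

Define polynomials $N_m(x)$ by $N_0 = 1$ and
\begin{equation}\label{eq:N}
  N_m = N_{m-1} + x \sum_{j=1}^{m-1} N_j N_{m-1-j} \qquad (m \geq 1).
\end{equation}
Thus $N_1 = 1$, $N_2 = 1+x$, and $N_3 = 1 + 3x + x^2$. For a partition $\lambda$,
let $N_\lambda$ be the product of the $N_m$ over the parts $m$ of $\lambda$,
with multiplicity. Since $S(1-X)$ has constant term $1$, we may rescale the
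popularity generating functions by setting
\[
  Q_\sigma = \frac{P_\sigma}{S(1-X)} .
\]

\begin{proposition}\label{prop:product}
If $\sigma$ is a separable pattern of length $n$ with signature $\lambda$, then
\[
  Q_\sigma = Q_1^{\,n} \, N_\lambda(X).
\]
\end{proposition}

\begin{proof}
We claim that if a separable pattern $\sigma$ has sum components
$\sigma_0, \dots, \sigma_m$, then
\begin{equation}\label{eq:node}
  Q_\sigma = N_m(X) \, Q_{\sigma_0} \cdots Q_{\sigma_m}.
\end{equation}
We use induction on $m$, the case $m = 0$ being trivial. For $m \geq 1$, the
pairs $(\alpha,\beta)$ in~\eqref{eq:cut} are
\[
  \alpha_j = \sigma_0 \oplus \dots \oplus \sigma_j, \qquad
  \beta_j = \sigma_{j+1} \oplus \dots \oplus \sigma_m
  \qquad (0 \leq j \leq m-1).
\]
Among $\sigma, \alpha_0, \dots, \alpha_{m-1}$, only $\alpha_0$ is sum
indecomposable. Multiplying~\eqref{eq:cut} by $S$ and substituting~\eqref{eq:A}
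therefore gives
\[
  S P_\sigma = S X P_\sigma + P_{\alpha_0} P_{\beta_0}
     + X \sum_{j=1}^{m-1} P_{\alpha_j} P_{\beta_j}.
\]
Move $SXP_\sigma$ to the left and divide by $S^2(1-X)^2$ to obtain
\[
  Q_\sigma = Q_{\alpha_0} Q_{\beta_0}
     + X \sum_{j=1}^{m-1} Q_{\alpha_j} Q_{\beta_j}.
\]
By induction,
$Q_{\alpha_j} Q_{\beta_j} = N_j(X) N_{m-1-j}(X) \, Q_{\sigma_0} \cdots Q_{\sigma_m}$,
so~\eqref{eq:node} follows from~\eqref{eq:N}.

The same argument proves~\eqref{eq:node} for skew components. Now
apply~\eqref{eq:node} at every internal node of the decomposition tree. Each
such node $v$ contributes a factor $N_{d(v)-1}(X)$, and each leaf contributes a
factor $Q_1$.
\end{proof}

\section{Non-Equipopular Patterns}
\label{sec:nonequi}

It remains to recover $\lambda$ from $N_\lambda$. We do so by showing that each
$N_m$ with $m \geq 2$ has a root shared by none of its predecessors. Note
from~\eqref{eq:N} that $N_m(0) = 1$ for all $m$.

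\begin{lemma}\label{lem:root}
For each $m \geq 2$, the polynomial $N_m$ has a negative root. If $r_m$ is its
largest negative root, then $N_0, \dots, N_{m-1}$ are positive on $[r_m, 0]$.
\end{lemma}

\begin{proof}
This holds for $m = 2$, with $r_2 = -1$. Suppose that it holds for some
$m \geq 2$. Evaluate the recurrence~\eqref{eq:N} for $N_{m+1}$ at $r_m$. The two
terms involving $N_m$ vanish, leaving
\[
  N_{m+1}(r_m) = r_m \sum_{j=1}^{m-1} N_j(r_m) N_{m-j}(r_m) < 0 .
\]
Since $N_{m+1}(0) = 1$, the polynomial $N_{m+1}$ has a root in $(r_m, 0)$. Hence
$r_{m+1}$ exists and $[r_{m+1}, 0] \subset (r_m, 0]$. On $(r_m,0]$ the
polynomials $N_0, \dots, N_{m-1}$ are positive by hypothesis. So is $N_m$, which
has no root there and equals $1$ at $0$.
\end{proof}

\begin{lemma}\label{lem:distinct}
If $\lambda$ and $\mu$ are distinct partitions of the same integer, then
$N_\lambda \neq N_\mu$.
\end{lemma}

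\begin{proof}
After cancelling common factors, we may assume that $\lambda$ and $\mu$ have no
part in common. They are still distinct and have the same sum, so both are
nonempty. Let $m$ be the largest part of either, say of $\lambda$. Every part of
$\mu$ is less than $m$, and in particular $m \geq 2$. By Lemma~\ref{lem:root},
$N_\lambda(r_m) = 0 < N_\mu(r_m)$.
\end{proof}

We can now prove the classification.

\begin{theorem}[Albert, Homberger, and Pantone~\cite{ahp}]\label{thm:main}
Let $\sigma$ and $\tau$ be separable patterns. Then $\sigma$ and $\tau$ are
equipopular in the separable permutations if and only if their signatures are
equal. Consequently, the signature gives a bijection from the equipopularity
classes of separable patterns of length $n$ to the partitions of $n-1$.
\end{theorem}

\begin{proof}
Let the signatures be $\lambda$ and $\mu$. If $\lambda = \mu$, then the patterns
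have the same length by Lemma~\ref{lem:signatures}, and
Proposition~\ref{prop:product} gives $P_\sigma = P_\tau$.

Conversely, suppose that $P_\sigma = P_\tau$. Comparing lowest terms shows that
the patterns have the same length $n$, so $\lambda$ and $\mu$ are both
partitions of $n-1$. As $Q_1 \neq 0$, Proposition~\ref{prop:product} gives
$N_\lambda(X) = N_\mu(X)$. No nonzero polynomial vanishes at $X = 2t + \cdots$,
because a polynomial with lowest term $cx^k$ yields a series with lowest term
$2^k c\, t^k$. Hence $N_\lambda = N_\mu$ as polynomials, and $\lambda = \mu$ by
Lemma~\ref{lem:distinct}.

The last statement now follows from Lemma~\ref{lem:signatures}.
\end{proof}

\section{Summary and Discussion}

The recurrence~\eqref{eq:N} has served twice. At the series $X$ it counts
occurrences, and at negative real numbers it separates signatures. Unlike the
proof in~\cite{ahp}, ours does not exhibit bijections between the occurrences of
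two equipopular patterns.

It does give an explicit formula with little further work. The permutation $1$
is indecomposable in both senses, so $A_1 + B_1 = P_1 + t$, while
$S^2 A_1 = S^2 B_1 = P_1$ by Lemma~\ref{lem:cut}. Thus $P_1 = tS^2/(2-S^2)$, and
Proposition~\ref{prop:product} becomes
\[
  P_\sigma = \frac{t^n S^{n+1}}{(2-S^2)^{2n-1}} \, N_\lambda(S^2-1),
\]
in agreement with the formulas for wedge and monotone patterns in~\cite{ahp}.
For example, $P_{123} = t^3 + 16t^4 + \cdots$ and
$P_{132} = t^3 + 14t^4 + \cdots$. The $22$ separable permutations of length four
indeed have $2 \cdot 16 + 4 \cdot 14 = 88$ subsequences of length three.

Albert, Homberger, and Pantone asked for a combinatorial reason why the Narayana
numbers appear in this problem, and~\eqref{eq:N} supplies one. It says that
$N_m$ counts the complete bracketings of $\sigma_0 \oplus \dots \oplus \sigma_m$,
with a weight $x$ for each sum whose left operand is itself a sum. These are the
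binary trees with $m$ nodes counted by left edges, so the $N_m$ are the Narayana
polynomials. In particular, $N_\lambda(1)$ is the number of binary separation
trees of $\sigma$, which Bassino, Bouvel, F\'eray, Gerin, and
Pierrot~\cite{bassino} showed to govern its limiting expected density.

Much more than Lemma~\ref{lem:root} is known about the roots of the Narayana
polynomials; see~\cite{kostov, liu} for their reality and interlacing.
Evaluating a recurrence at a root of the preceding polynomial is also a standard
device in that subject, where it is usually applied to a linear three-term
recurrence. What shortens the argument here is that only the root nearest to zero
is needed, and for that root the quadratic recurrence coming from the
permutations is already enough.

\end{document}
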